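\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cons}[thm]{Construction}

\newcommand{\sis}[2]{\operatorname{indsat}^*(#1,#2)}
\newcommand{\claw}{K_{1,3}}
\newcommand{\paw}{K_{1,3}^+}

\begin{document}

\title{Induced saturation of the claw and the paw: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $H$-induced-saturated if it has no induced copy of $H$ but gains one whenever an edge is added or deleted. The least number of edges in such a graph on $n$ vertices is denoted $\sis{n}{H}$. Behrens, Erbes, Santana, Yager, and Yeager determined this number for the claw when $n\ge 9$ and $n\not\equiv2\pmod 3$. In the remaining residue class they placed it between $2n$ and $2n+2$, except for $n=14$ and $n=17$.

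We give a short, computer-free proof of their theorem, with no exceptional values of $n$. A brief additional argument shows that the value in the remaining class is $2n+1$. We also give a short proof of their characterization of paw-induced-saturated graphs.
\end{abstract}

\maketitle

\section{Background and Introduction}

\subsection{Background and Definitions}

The saturation problem of Erd\H{o}s, Hajnal, and Moon \cite{EHM} asks how few edges a graph can have if it is edge-maximal without a copy of $H$; see \cite{FFS} for a survey. Martin and Smith \cite{MS} introduced a version for induced subgraphs, in which edges may be deleted as well as added. Their induced saturation number is zero exactly when a graph of the following kind exists.

\begin{defn}
A graph $G$ is \textbf{$H$-induced-saturated} if $H$ is not an induced subgraph of $G$, but changing the adjacency of any one pair of vertices creates an induced copy of $H$. When there are such graphs on $n$ vertices, $\sis{n}{H}$ denotes the least number of edges among them.
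\end{defn}

This parameter is due to Behrens, Erbes, Santana, Yager, and Yeager \cite{BESYY}. We cite their results as stated and numbered in the arXiv version.

\subsection{Notation}

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. The \emph{claw} is $\claw$, and the \emph{paw} $\paw$ is a triangle with a pendant edge. A vertex is \emph{simplicial} if its neighbors are pairwise adjacent; this includes isolated vertices. The disjoint union of $G$ and $H$ is $G\cup H$.

\subsection{Observations and Previous Results}

The principal extremal result of Behrens et al.\ is the following.

\begin{thm}[{\cite[Theorem 4.1]{BESYY}}]\label{thm:old}
Let $n\ge9$ with $n\ne14,17$. Then $\sis{n}{\claw}$ equals $2n$ if $n\equiv0\pmod3$, equals $2n-2$ if $n\equiv1\pmod3$, and lies between $2n$ and $2n+2$ if $n\equiv2\pmod3$.
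\end{thm}

They also characterized the paw-induced-saturated graphs, and gave constructions for stars, matchings, and various cycles. Later work has concentrated on existence: see \cite{AC} for families of trees, \cite{D} for paths, \cite{C} for even cycles, and \cite{BGJMS} for infinite graphs. We know of no other proof or sharpening of Theorem~\ref{thm:old}.

A claw created by changing the pair $xy$ contains both $x$ and $y$. They are two of its leaves after a deletion, and one of them is its center after an addition. This gives the form of the definition that we use.

\begin{obs}\label{obs:FDA}
A graph is claw-induced-saturated if and only if the following hold.
\begin{itemize}
\item[(F)] No vertex has three pairwise nonadjacent neighbors.
\item[(D)] For every edge $xy$, some common neighbor $z$ of $x$ and $y$ has a neighbor $w\notin N[x]\cup N[y]$. We call $z$ a \textbf{center} for $xy$, with \textbf{tip} $w$.
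\item[(A)] Any two nonadjacent vertices can be named $x$ and $y$ so that $x$ has two nonadjacent neighbors outside $N(y)$.
\end{itemize}
In such a graph a center is never simplicial, and by (A) the simplicial vertices are pairwise adjacent.
\end{obs}

\subsection{Results and Method}

The proof of Theorem~\ref{thm:old} in \cite{BESYY} treats the vertices of low degree and then the $4$-regular graphs. It next excludes the degree sequences $(5,5,4,\dots,4)$ and $(6,4,\dots,4)$ by separate case analyses, the second of which uses a computer search. The upper bound is assembled from four particular graphs.

In Section~\ref{sec:claw} we replace the study of individual degree sequences by one statement: if at most two vertices have degree at least five, then none do, and the non-isolated vertices form a $4$-regular graph whose order is divisible by three. The main idea is to count only the triangles that have an edge in no other triangle. These split the edges at a typical vertex into pairs, which excludes degree five by parity and also gives the divisibility. A single construction gives all the upper bounds.

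We keep from \cite{BESYY} the plan of comparing degrees with four, the role of the neighborhoods $2K_2$ and $P_4$, and the use of a triangle count modulo three. More specific debts are noted below. The triangles we count are, in the $4$-regular case, the cliques in Krausz's description of a line graph \cite{K}. In related work, Pfender and Royle \cite{PR} classified the $4$-regular graphs with every edge in a triangle. None of these results is assumed here.

Section~\ref{sec:claw}, with Observation~\ref{obs:FDA}, is the entire proof of Theorem~\ref{thm:old}. Section~\ref{sec:paw} treats the paw and is independent of the rest. Section~\ref{sec:exact} closes the gap in Theorem~\ref{thm:old}.

\section{The Paw}\label{sec:paw}

In this section we reprove Theorem 2.3 and Corollary 2.4.1 of \cite{BESYY}. The first step of the proof is a special case of Olariu's theorem \cite{O} that a connected graph with no induced paw is triangle-free or complete multipartite. We prove that step directly.

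\begin{thm}\label{thm:paw}
A graph is paw-induced-saturated if and only if it has at most one isolated vertex and every other component is complete multipartite with at least three parts, of which none has size two and at most one has size one.
\end{thm}

\begin{proof}
Let $G$ be paw-induced-saturated. No vertex has exactly one neighbor in a triangle. Every edge lies in a triangle, since nonadjacent vertices of a paw have a common neighbor. Suppose that a vertex $w$ is at distance two from an edge $xy$, along a path $wzx$. Then $y$ is not adjacent to $z$, as otherwise $w$ has exactly one neighbor in the triangle $xyz$. Take a triangle $xzt$. Each of $y$ and $w$ needs a second neighbor in it, so both are adjacent to $t$. Now $w$ has exactly one neighbor in the triangle $xyt$, a contradiction. Hence no component contains an induced $K_2\cup K_1$. So each component with an edge is complete multipartite, and it has at least three parts because it contains a triangle.

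Now take any graph whose components are of this kind or are isolated vertices. It has no induced paw, and we determine when changing a pair $xy$ creates one. For a pair in different components, this happens unless both vertices are isolated. Suppose $x$ and $y$ are in the same component. If $\{x,y\}$ is a union of parts, then $x$ and $y$ lie on a $4$-cycle with any two other vertices of the component, both before and after the change, so no paw is created. Otherwise some $a\notin\{x,y\}$ shares a part with $x$ or $y$. For any $z$ in a part containing neither, $\{x,y,a,z\}$ induces a paw after the change. Thus the pairs that fail are exactly those forbidden by the statement.
\end{proof}

\begin{cor}
Let $n=7q+r$ with $q\ge1$ and $0\le r\le6$. Then $\sis{n}{\paw}$ equals $15q$ if $r=0$, and $15q+4(r-1)$ otherwise.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:paw}, a component with $m>1$ vertices has a spanning subgraph $K_{1+a,3+b,3+c}$ with $a,b,c\ge0$. So $m\ge7$, and the component has at least $15+6a+4b+4c\ge4m-13$ edges, a bound attained by $K_{1,3,m-4}$. With $k\ge1$ such components and $i\le1$ isolated vertices, where $7k+i\le n$, the minimum number of edges is therefore $4n-13k-4i$. This is least for $k=q$ and $i=\min\{r,1\}$.
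\end{proof}

\section{The Claw}\label{sec:claw}

In this section we prove the following statement, which contains Theorem~\ref{thm:old}.

\begin{thm}\label{thm:claw}
For every $n\ge9$,
\[
\begin{array}{ll}
\sis{n}{\claw}=2n & \text{if } n\equiv0\pmod3,\\[2pt]
\sis{n}{\claw}=2n-2 & \text{if } n\equiv1\pmod3,\\[2pt]
2n\le\sis{n}{\claw}\le2n+1 & \text{if } n\equiv2\pmod3.
\end{array}
\]
\end{thm}

We begin with the lemmas for the lower bound and give the construction afterwards. Throughout, $G$ is a claw-induced-saturated graph on $n$ vertices. Call a vertex \textbf{big} if its degree is at least five, and \textbf{plain} if its neighborhood induces $2K_2$ or $P_4$. A plain vertex has degree four and lies in no $K_4$.

The first two lemmas extend arguments used for vertices of degree three and two, respectively, in \cite[Lemma 4.2]{BESYY}.

\begin{lem}\label{lem:small}
If $\deg(v)\le4$, then $v$ is simplicial, or $v$ is plain, or $N(v)$ induces a paw. In the last case $G$ has at least three big vertices.
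\end{lem}

\begin{proof}
Let $M$ be the complement of the graph induced by $N(v)$. By (F), $M$ has no triangle. By (D), every edge at $v$ lies in a triangle, so $M$ has maximum degree at most $\deg(v)-2\le2$. If $v$ is not simplicial, then $M$ has an edge $xy$. By (A), we may assume that $x$ has two nonadjacent neighbors outside $N(y)$. By (F) at $x$, one of them is adjacent to $v$, so $y$ has degree two in $M$. Hence $\deg(v)=4$ and $M$ is $C_4$, $P_4$, or $P_3\cup K_1$. The complements of these are $2K_2$, $P_4$, and the paw.

Suppose $N(v)$ induces a paw with triangle $uab$ and pendant edge $uc$. The center for $vc$ must be $u$; let $w$ be a tip. Since $c$ is adjacent to none of $w,a,b$, condition (F) at $u$ makes $w$ adjacent to $a$ and $b$. Thus $v,w,u,a,b$ induce $K_5$ minus the edge $vw$. Each of $u,a,b$ now has an induced $K_4-e$ in its neighborhood, and so is big by the first paragraph.
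\end{proof}

\begin{lem}\label{lem:simp}
A simplicial vertex $s$ that is not isolated has at least two nonsimplicial neighbors. If it has exactly two, then there is a big vertex outside $N[s]$.
\end{lem}

\begin{proof}
Let $x$ be a center for some edge at $s$, and let $y$ be a center for $sx$, with tip $y'$. Then $x$ and $y$ are nonsimplicial neighbors of $s$. Suppose there are no others. Then $x$ is the center for $sy$, say with tip $x'$, and a center $z$ for $xy$, say with tip $z'$, lies outside $N[s]$. The vertices $z,x',y',z'$ are distinct, since their sets of neighbors in $\{x,y\}$ are $\{x,y\}$, $\{x\}$, $\{y\}$, and $\emptyset$. As $z,x',y'\notin N[s]$, condition (F) at $x$ and at $y$ makes $z$ adjacent to $x'$ and $y'$. So $z$ has the five neighbors $x,y,x',y',z'$.
\end{proof}

Call a triangle \textbf{thin} if one of its edges lies in no other triangle.

\begin{lem}\label{lem:thin}
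Let $v$ be plain. Then every edge at $v$ lies in exactly one thin triangle. Moreover, if $v$ is a center for $xy$, then $vxy$ is thin.
\end{lem}

\begin{proof}
The graph induced by $N(v)$ has a unique perfect matching. Each edge $xy$ of this matching has an end of degree one in that graph, so $vxy$ is thin. The only other possible edge $xy$ is the middle edge of a $P_4$. In that case $N(v)\subseteq N[x]\cup N[y]$, so $v$ is not a center for $xy$, and (D) gives a second triangle on $xy$. The edges $vx$ and $vy$ also lie in two triangles each, so $vxy$ is not thin.
\end{proof}

\begin{lem}\label{lem:big}
If $G$ has no $K_4$, then every big vertex has at least three big neighbors.
\end{lem}

\begin{proof}
The neighborhood of a big vertex contains no triangle and no independent set of size three. Within it, every vertex therefore has at most two neighbors and at most two nonneighbors, so it induces $C_5$. Thus every edge at a big vertex lies in two triangles, and no thin triangle has two big vertices.

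Let $v$ be big. No vertex of the $5$-cycle on $N(v)$ is simplicial, and no neighborhood in $G$ contains a triangle. So each neighbor of $v$ is plain or big, by Lemma~\ref{lem:small}. By Lemma~\ref{lem:thin}, the thin triangles at $v$ pair off its plain neighbors. Hence $v$ has an odd number of big neighbors. Let $u$ be one of them, and let $z$ be a center for $uv$. The triangle $zuv$ is not thin, so $z$ is not plain by Lemma~\ref{lem:thin}. Thus $v$ has a second big neighbor, and hence a third.
\end{proof}

\begin{prop}\label{prop:main}
If $G$ has at most two big vertices, then all non-isolated vertices are plain, and their number is divisible by three.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:small}, every vertex is simplicial, plain, or big. A copy of $K_4$ would therefore contain a simplicial vertex $s$. The clique $N[s]$ would have no plain vertex, so its nonsimplicial vertices would be big, and Lemma~\ref{lem:simp} would give three big vertices. Hence $G$ has no $K_4$, and by Lemma~\ref{lem:big} it has no big vertex. Simplicial vertices now have degree at most two, so they are isolated by Lemma~\ref{lem:simp}. Finally, each plain vertex lies in exactly two thin triangles by Lemma~\ref{lem:thin}. If there are $m$ plain vertices and $t$ thin triangles, then $2m=3t$.
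\end{proof}

We turn to the upper bound.

\begin{cons}\label{cons:rook}
For $k\ge3$, place a vertex in each cell $(i,j)$ of the board $\mathbb Z_k\times\mathbb Z_k$ with $j-i\in\{0,1,2\}$. Join two vertices if they share a row or a column, and call the result $R_k$. Define $R_k^+$ in the same way, but with a second vertex in one of the occupied cells.
\end{cons}

The graphs $R_k$ are covered by \cite[Lemma 4.9]{BESYY}, and $R_3^+$ is among the ten-vertex graphs found by computer in \cite[Table 2]{BESYY}.

\begin{prop}\label{prop:rook}
The graphs $R_k$, $R_k\cup K_1$, and $R_k^+\cup K_1$ are claw-induced-saturated.
\end{prop}

\begin{proof}
Every neighborhood is covered by two cliques, which gives (F). For the other conditions, note that every row and every column has three occupied cells. For (D), we may assume that $x$ and $y$ share a row. Take $z$ in a cell of that row containing neither of them, and take $w$ in another cell of the column of $z$. For (A), name the two vertices so that $x$ is on the board. Take $p$ in the row of $x$ and sharing a column with neither $x$ nor $y$. Take $q$ in the column of $x$ and sharing a row with neither. Then $p,q,y$ are pairwise nonadjacent.
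\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
The graphs in Proposition~\ref{prop:rook} have $3k$, $3k+1$, and $3k+2$ vertices, and $6k$, $6k$, and $6k+5$ edges. This gives the upper bounds.

For the lower bounds, write
\begin{equation}\label{eq:sum}
2e(G)=4n+\sigma^+-\sigma^-,
\end{equation}
where $\sigma^+$ is the sum of $\deg(v)-4$ over the big vertices, and $\sigma^-$ is the sum of $4-\deg(v)$ over the vertices of degree at most three. The latter are simplicial by Lemma~\ref{lem:small}, and hence pairwise adjacent. So $\sigma^-=4$ if $G$ has an isolated vertex. If instead the minimum degree $\delta$ satisfies $1\le\delta\le3$, then they all lie in the closed neighborhood of a vertex of degree $\delta$. By Lemma~\ref{lem:simp} there are at most $\delta-1$ of them, so $\sigma^-\le(\delta-1)(4-\delta)\le2$. If $\delta\ge4$, then $\sigma^-=0$.

If $G$ has at least three big vertices, then \eqref{eq:sum} gives $2e(G)\ge4n-1$, so $e(G)\ge2n$. Otherwise Proposition~\ref{prop:main} applies. As there is at most one isolated vertex, either $n\equiv0\pmod3$ and $e(G)=2n$, or $n\equiv1\pmod3$ and $e(G)=2n-2$.
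\end{proof}

\section{The Remaining Residue Class}\label{sec:exact}

In this section we show that $R_k^+\cup K_1$ is optimal. Together with Theorem~\ref{thm:claw}, this determines $\sis{n}{\claw}$ for all $n\ge9$.

\begin{thm}
If $n\ge11$ and $n\equiv2\pmod3$, then $\sis{n}{\claw}=2n+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:claw}, it suffices to rule out a claw-induced-saturated graph $G$ with $n$ vertices and $2n$ edges. Since $n\equiv2\pmod3$ and at most one vertex is isolated, Proposition~\ref{prop:main} shows that $G$ has at least three big vertices. Then $\sigma^-=\sigma^+\ge3$ by \eqref{eq:sum}. By the bounds on $\sigma^-$ above, $G$ has an isolated vertex and $\sigma^+=4$. No other vertex is simplicial, since simplicial vertices are pairwise adjacent.

We first show that no neighborhood induces a paw. Suppose $N(v)$ does, and take $u,a,b,c,w$ as in the proof of Lemma~\ref{lem:small}, so that $u,a,b$ are big. By (F), both $N(a)$ and $N(b)$ lie in $N[v]\cup N[w]$. Since $N[v]\subseteq N[u]$, a center $z$ for $uw$ is neither $a$ nor $b$. So $u$ has the six neighbors $v,a,b,c,w,z$. The vertices $u,a,b$ then account for all of $\sigma^+$, which forces $N(w)=\{u,a,b,z\}$. The big vertex $a$ has a neighbor other than $u,b,v,w$. This neighbor lies in $N[v]\cup N[w]$ and is not $c$, so it is $z$. Now $N(w)$ spans at least five edges, and Lemma~\ref{lem:small} makes $w$ simplicial, a contradiction.

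Thus every non-isolated vertex is plain or big. There are three or four big vertices, so if $G$ had no $K_4$, then Lemma~\ref{lem:big} would produce one among them. Hence $G$ has a clique $Q$ of size four. Its vertices are not plain, so they are exactly the big vertices, and each has degree five.

Let $x\in Q$, and let $p$ and $q$ be its neighbors outside $Q$. These are plain, so each has at most one neighbor in $Q\setminus\{x\}$. Some vertex of $Q\setminus\{x\}$ is therefore adjacent to neither, and $pq$ is an edge by (F). It follows that every edge leaving $Q$ lies in a triangle with just one vertex in $Q$. Every edge inside $Q$ lies in two triangles, so no triangle with two or more vertices in $Q$ is thin. Hence $xpq$ is the only possible thin triangle at $x$, and it is thin by Lemma~\ref{lem:thin} applied to the edge $px$.

So each vertex of $Q$ lies in one thin triangle, and each of the $n-5$ plain vertices lies in two. The number $t$ of thin triangles satisfies $3t=4+2(n-5)=2n-6$, contradicting $n\equiv2\pmod3$.
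\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M. Axenovich and M. Csik\'os, Induced saturation of graphs, \emph{Discrete Math.} 342 (2019), 1195--1212.

\bibitem{BESYY} S. Behrens, C. Erbes, M. Santana, D. Yager, and E. Yeager, Graphs with induced-saturation number zero, \emph{Electron. J. Combin.} 23(1) (2016), \#P1.54; arXiv:1503.02105.

\bibitem{BGJMS} M. Bonamy, C. Groenland, T. Johnston, N. Morrison, and A. Scott, Infinite induced-saturated graphs, \emph{Canad. J. Math.} (2026), doi:10.4153/S0008414X26102132.

\bibitem{C} I. Choi, Induced-saturated graphs exist for even cycles, arXiv:2608.24202 (2026).

\bibitem{D} V. Dvo\v{r}\'ak, $P_n$-induced-saturated graphs exist for all $n\ge6$, \emph{Electron. J. Combin.} 27(4) (2020).

\bibitem{EHM} P. Erd\H{o}s, A. Hajnal, and J. W. Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{FFS} J. R. Faudree, R. J. Faudree, and J. R. Schmitt, A survey of minimum saturated graphs, \emph{Electron. J. Combin.} (2011), Dynamic Survey DS19.

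\bibitem{K} J. Krausz, D\'emonstration nouvelle d'une th\'eor\`eme de Whitney sur les r\'eseaux, \emph{Mat. Fiz. Lapok} 50 (1943), 75--85.

\bibitem{MS} R. R. Martin and J. J. Smith, Induced saturation number, \emph{Discrete Math.} 312 (2012), 3096--3106.

\bibitem{O} S. Olariu, Paw-free graphs, \emph{Inform. Process. Lett.} 28 (1988), 53--54.

\bibitem{PR} F. Pfender and G. F. Royle, Quartic graphs with every edge in a triangle, \emph{J. Graph Theory} 82 (2016), 154--164.

\end{thebibliography}

\end{document}
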